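# A short proof of the uniform Pleijel theorem for chain domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck, Canzani and Marzuola proved Pleijel's theorem for Neumann eigenfunctions on chain domains. They also bounded the Courant sharp eigenvalues independently of the widths of the necks. We give a short, self-contained proof, in which one dimension count replaces their separate treatments of smooth boundary arcs, corners, thin necks and neck ends. The proof also improves the remainder in their nodal count from $O(\mu^{3/4})$ to $O(\mu^{1/2})$.

## 1. Introduction

Let $0=\mu_1\le\mu_2\le\cdots$ be the Neumann eigenvalues of a bounded open set $\Omega\subset\mathbb R^2$ of area $|\Omega|$. Let $u_m\in H^1(\Omega)$ be any real eigenfunction for $\mu_m$, so that
$$
\int_\Omega\nabla u_m\cdot\nabla\varphi=\mu_m\int_\Omega u_m\varphi\qquad\text{for all }\varphi\in H^1(\Omega).\tag{1}
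$$
The *nodal domains* of $u_m$ are the components of $\{u_m\ne0\}$, and $\nu(u_m)$ is their number. If $\nu(u_m)=m$, then $\mu_m$ is *Courant sharp*. We write $j=j_{0,1}\approx2.405$, so that $j^2=\lambda_1(\mathbb D)$ is the first Dirichlet eigenvalue of the unit disc.

A *base domain* in the sense of [1] is given by the following data.

* Finitely many disjoint bounded domains $P_\ell$ with piecewise smooth boundary, which we call *rooms*. As in [1, §2.1], their vertices are not cusps, so the rooms are Lipschitz domains.
* Finitely many smooth embeddings $G_i:[0,L_i]\times[-1,1]\to\mathbb R^2$ with nonvanishing Jacobian. Their images are disjoint from each other and from the rooms. The two ends of each image lie on smooth arcs of the boundaries of rooms.

A *family of neck widths* is a family $\mathbf w=(I_i)$ of open intervals with $0\in I_i\subset(-1,1)$. It defines the *chain domain*
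$$
\Omega(\mathbf w)=\bigcup_\ell P_\ell\ \cup\ \bigcup_i G_i([0,L_i]\times I_i).
$$

**Theorem 1.** *For every base domain there is a constant $C$ such that, for every $\mathbf w$ and every $m$, the Neumann eigenfunctions of $\Omega(\mathbf w)$ satisfy*
$$
\nu(u_m)\le\frac4{j^2}\,m+Cm^{3/4}.\tag{2}
$$
*In particular, $\limsup_{m\to\infty}\nu(u_m)/m\le4/\lambda_1(\mathbb D)$. Moreover, every Courant sharp eigenvalue satisfies*
$$
|\Omega(\mathbf w)|\,\mu_m<C.\tag{3}
$$

The bound on the limsup and (3) together are the main theorem of Beck, Canzani and Marzuola [1, Theorem 1.1].

### Previous results

Pleijel [10] proved the bound on the limsup for the Dirichlet problem. For the Neumann problem it was proved by Polterovich [11] for piecewise analytic boundaries and by Léna [8] for $C^{1,1}$ boundaries. Gittins and Léna [7] bounded the Courant sharp Neumann eigenvalues of $C^2$ domains in terms of geometric quantities. One of these is the cut-distance, which tends to zero as a neck shrinks.

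After [1], De Ponti, Farinelli and Violo [4] proved the bound on the limsup for all uniform domains, which include Lipschitz domains. Gittins, Hassannezhad, Léna and Sher [6] treated the Robin problem on Lipschitz domains and lowered the constant $4/j^2$ slightly. These two results concern a fixed domain and do not give (3).

To my knowledge, the only previous proof of (3) is that of [1]. It uses a five-part partition of unity and four classes of nodal domains. It relies on reflections, on regularity of eigenfunctions and nodal sets at corners, and on a Faber–Krahn inequality for thin cylinders.

### What is new

The proof in [1] bounds the area of each nodal domain near the boundary from below. This is delicate, because in a thin neck these areas are small. We instead bound the *dimension of the space spanned by the restrictions of $u_m$ to these nodal domains*. This needs only the Poincaré inequality on a rectangle, which does not deteriorate as the rectangle becomes thin. None of the ingredients of [1] listed above is needed.

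The argument proves a more general statement with a smaller remainder, Theorem 2 below. Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is a supplement on how $C$ depends on the base domain.

Besides basic Sobolev calculus, interior smoothness of eigenfunctions and the min–max principle, we use two classical inequalities.

* **Faber–Krahn.** If $D\subset\mathbb R^2$ is bounded and open and $v\in H_0^1(D)$, then $\pi j^2\int v^2\le|D|\int|\nabla v|^2$.
* **Poincaré.** If $Q$ is a rectangle with sides at most $h$ and $g\in H^1(Q)$ has mean zero, then $\int_Qg^2\le(h/\pi)^2\int_Q|\nabla g|^2$. This follows by expanding $g$ in a cosine series.

The idea of sorting nodal domains by the location of their $L^2$ mass, and cutting off before applying Faber–Krahn, comes from Léna [8]. Our dimension count combines Courant's proof of his nodal theorem with classical Neumann bracketing [3].

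## 2. Reduction to a statement about rectangles

Let $K\ge1$. An open set $U\subset\mathbb R^2$ is a **$K$-patch** if there is a homeomorphism $\Phi:R\to U$ such that

* $R$ is an open rectangle with sides at most $K$, and
* $\Phi$ and $\Phi^{-1}$ are locally $K$-Lipschitz.

A bounded open set $\Omega$ is a **$K$-patchwork** if it is covered, up to a null set, by at most $K$ $K$-patches contained in $\Omega$. The patches may overlap, and *there is no lower bound on the sides of the rectangles*.

The absolute value of the Jacobian of $\Phi$ lies between $K^{-2}$ and $K^2$. Hence $|\Omega|\le K^5$. Also, for $f\in H^1(\Omega)$ and measurable $E\subset R$,
$$
\int_{\Phi(E)}f^2\le K^2\int_E(f\circ\Phi)^2,\qquad
\int_R|\nabla(f\circ\Phi)|^2\le K^4\int_\Omega|\nabla f|^2.\tag{4}
$$
Rellich's theorem on the rectangles shows that $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$, so the Neumann spectrum is discrete.

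**Theorem 2.** *There is a constant $C$, depending only on $K$, such that on every $K$-patchwork $\Omega$ and for every $m$,*
$$
\nu(u_m)\le\frac{|\Omega|\,\mu_m}{\pi j^2}+C(1+\mu_m)^{1/2},\tag{5}
$$
$$
m\ge\frac{|\Omega|\,\mu_m}{4\pi}-C\mu_m^{3/4}.\tag{6}
$$

For chain domains, [1, §7.2] obtains the bound (5) with an extra factor $\frac{1+\varepsilon}{1-\varepsilon}$ in the main term and a remainder $O(\varepsilon^{-4}\mu_m^{3/4})$. The exponent $1/2$ in (5) cannot be lowered: take $\cos(k\pi x)$ on $(0,1)\times(0,\varepsilon)$ and let $\varepsilon\to0$.

**Proof of Theorem 1 from Theorem 2.** Each room is a finite union of patches. Near an interior point, use a small square. Near a boundary point, the room is the region above a Lipschitz graph $y=\psi(x)$ in suitable coordinates, and we use $\Phi(x,y)=(x,y+\psi(x))$ on a small rectangle $(-\varepsilon,\varepsilon)\times(0,\varepsilon)$. By compactness, finitely many of these patches suffice.

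Each open neck $G_i((0,L_i)\times I_i)$ is a single patch, with $\Phi$ the restriction of $G_i$. Its constant does not depend on $I_i$, because $DG_i$ and $(DG_i)^{-1}$ are bounded on $[0,L_i]\times[-1,1]$. The ends of the necks are null sets. So $\Omega(\mathbf w)$ is a $K$-patchwork, with $K$ independent of $\mathbf w$.

Put $a=\sum_\ell|P_\ell|$, so that $a\le|\Omega(\mathbf w)|\le K^5$. By (6), either $\mu_m^{1/4}\le8\pi C/a$ or $m\ge a\mu_m/(8\pi)$. In both cases
$$
1+\mu_m\le C'm,\qquad C'=C'(K,a).
$$
Combining (5) and (6) now gives
$$
\nu(u_m)\le\frac4{j^2}\bigl(m+C\mu_m^{3/4}\bigr)+C(1+\mu_m)^{1/2}\le\frac4{j^2}\,m+C''m^{3/4},
$$
which is (2). If $\nu(u_m)=m$, this bounds $m$, since $4/j^2<1$. Then $|\Omega(\mathbf w)|\mu_m\le K^5C'm$ is bounded too, which is (3). All constants depend only on $K$ and a lower bound for $a$. ∎

## 3. Proof of Theorem 2

In this section $C$ denotes constants depending only on $K$. Integrals are over $\Omega$ unless indicated otherwise. Put
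$$
d(x)=\operatorname{dist}(x,\partial\Omega),\qquad S_t=\{x\in\Omega:d(x)\le t\}.
$$

### 3.1. The boundary layer

All the geometry is contained in the following lemma.

**Lemma 3.** *Let $t>0$ and $\lambda\ge1$. Then $|S_t|\le Ct$. Moreover, $H^1(\Omega)$ has a subspace $W$ of codimension at most $C\sqrt\lambda\,(1+t\sqrt\lambda)$ such that*
$$
\int_{S_t}f^2\le\frac1{4\lambda}\int|\nabla f|^2\qquad\text{for all }f\in W.
$$

*Proof.* Let $\Phi:R\to U$ be one of the patches and let $z\in R$. Join $\Phi(z)$ to a nearest point of $\partial U$ by a segment. This segment has length at most $d(\Phi(z))$. Its preimage is a path from $z$ that tends to $\partial R$, and is at most $K$ times as long. Hence
$$
\operatorname{dist}(z,\partial R)\le K\,d(\Phi(z)).
$$
So, up to a null set, $S_t$ is covered by the images of the *frames* $\{z\in R:\operatorname{dist}(z,\partial R)\le Kt\}$. Each frame has area at most $4K^2t$, which gives $|S_t|\le Ct$.

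Cut each $R$ into rectangular cells by a square grid of mesh $h=K^{-4}\lambda^{-1/2}$ parallel to its sides. The cells have sides at most $h$, and may be arbitrarily thin. Each frame is a union of four strips of length at most $K$ and width at most $Kt$. So the total number of cells that meet the frames is at most
$$
4K\Bigl(\frac Kh+1\Bigr)\Bigl(\frac{Kt}h+2\Bigr)\le C\sqrt\lambda\,(1+t\sqrt\lambda).
$$
Let $W$ consist of those $f$ for which $f\circ\Phi$ has mean zero on each of these cells. For $f\in W$, apply the Poincaré inequality on each such cell, sum over cells and patches, and use (4):
$$
\int_{S_t}f^2\le K\cdot K^2\cdot\frac{h^2}{\pi^2}\cdot K^4\int|\nabla f|^2\le\frac1{4\lambda}\int|\nabla f|^2.\qquad∎
$$

### 3.2. Restriction to a nodal domain

Write $u=u_m$ and $\mu=\mu_m$. For a nodal domain $D$, put $u_D=u\mathbf 1_D$. The next lemma is a standard truncation argument (compare [4, 5]). It needs no regularity of $\partial D$ or $\partial\Omega$.

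**Lemma 4.** *We have $u_D\in H^1(\Omega)$, and for every Lipschitz function $\chi$ on $\Omega$,*
$$
\int|\nabla(\chi u_D)|^2=\mu\int\chi^2u_D^2+\int|\nabla\chi|^2u_D^2.\tag{7}
$$
*If $\chi=\min(d/t,1)$ with $t>0$, then $\chi u_D\in H_0^1(D)$.*

*Proof.* We may assume $u>0$ on $D$. Since $u=0$ on $\Omega\cap\partial D$, the function $v_\varepsilon=(u-\varepsilon)_+\mathbf 1_D$ vanishes near each point of that set. So $v_\varepsilon$ is locally Lipschitz in $\Omega$, with gradient $\mathbf 1_{D\cap\{u>\varepsilon\}}\nabla u$. Letting $\varepsilon\to0$, dominated convergence gives $u_D\in H^1(\Omega)$ and $\nabla u_D=\mathbf 1_D\nabla u$. Taking $\varphi=\chi^2u_D$ in (1) and completing the square gives (7).

If $\chi=\min(d/t,1)$, the functions $(\chi-\varepsilon)_+v_\varepsilon$ are Lipschitz with compact support in $D$. They converge to $\chi u_D$ in $H^1$, again by dominated convergence. ∎

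### 3.3. Proof of (5)

Put $\lambda=1+\mu$. Define the *depth* $t_D>0$ of a nodal domain $D$ as the smallest $t$ with $\int_{S_t}u_D^2\ge\frac12\int u_D^2$. Thus $t_D$ is a median of $d$ for the measure $u_D^2\,dx$, and
$$
\int_{\{d<t_D\}}u_D^2\le\int_{\{d\ge t_D\}}u_D^2.\tag{8}
$$

**There are few shallow nodal domains.** Fix $t>0$, and let $V$ be the linear span of the functions $u_D$ with $t_D\le t$. Distinct nodal domains are disjoint. So, by the definition of depth and by (7) with $\chi=1$, every $f\in V$ satisfies
$$
\int_{S_t}f^2\ge\frac12\int f^2,\qquad\int|\nabla f|^2=\mu\int f^2.
$$
If $f$ also lies in the space $W$ of Lemma 3, then $\frac12\int f^2\le\frac14\int f^2$, so $f=0$. Hence $\dim V\le\operatorname{codim}W$. The functions $u_D$ are linearly independent, and therefore
$$
\#\{D:t_D\le t\}\le C\sqrt\lambda\,(1+t\sqrt\lambda).\tag{9}
$$

**Deep nodal domains are large.** Given $D$, take $\chi=\min(d/t_D,1)$. By (8),
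$$
\int|\nabla\chi|^2u_D^2\le t_D^{-2}\int_{\{d<t_D\}}u_D^2\le t_D^{-2}\int\chi^2u_D^2.
$$
So (7) and the Faber–Krahn inequality for $\chi u_D$ give $\pi j^2\le|D|(\lambda+t_D^{-2})$. Equivalently,
$$
1\le\frac{\lambda|D|}{\pi j^2}+\frac1{1+\lambda t_D^2}.\tag{10}
$$

**Summation.** By Tonelli's theorem and (9),
$$
\sum_D\frac1{1+\lambda t_D^2}
=\int_0^\infty\#\{D:\sqrt\lambda\,t_D\le s\}\,\frac{2s\,ds}{(1+s^2)^2}
\le C\sqrt\lambda\int_0^\infty\frac{2s(1+s)}{(1+s^2)^2}\,ds.
$$
The last integral equals $1+\pi/2$. Summing (10) over all nodal domains therefore gives
$$
\nu(u)\le\frac{\lambda|\Omega|}{\pi j^2}+C\sqrt\lambda.
$$
Since $\lambda=1+\mu$ and $|\Omega|\le K^5$, this proves (5). ∎

### 3.4. Proof of (6)

This is Weyl's argument with inscribed squares; see [2, 3]. We may assume $\mu>0$. Put $t=\mu^{-1/4}$, and let $n$ be the number of open squares of the grid $t\mathbb Z^2$ that are contained in $\Omega$. These squares cover $\Omega\setminus S_{2t}$ up to a null set. By Lemma 3,
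$$
|\Omega|-Ct\le nt^2\le K^5.
$$

The Dirichlet eigenvalues of each square are $\pi^2(p^2+q^2)/t^2$, with integers $p,q\ge1$. Put $r=t\sqrt\mu/\pi$. The unit squares $[p,p+1)\times[q,q+1)$ with $p,q\ge1$ and $p^2+q^2<r^2$ cover the open quarter disc of radius $r$, apart from two strips of area at most $r$ each. So the number of Dirichlet eigenvalues of each square below $\mu$ is at least
$$
\frac{\pi r^2}4-2r\ge\frac{t^2\mu}{4\pi}-t\sqrt\mu.
$$
Extend the corresponding eigenfunctions of all $n$ squares by zero. They span a subspace of $H^1(\Omega)$ on which the Rayleigh quotient is less than $\mu=\mu_m$. By the min–max principle, its dimension is less than $m$. Hence
$$
m\ge nt^2\,\frac\mu{4\pi}-nt^2\,\frac{\sqrt\mu}t\ge\frac{|\Omega|\mu}{4\pi}-Ct\mu-C\frac{\sqrt\mu}t.
$$
Since $t=\mu^{-1/4}$, this is (6). ∎

This completes the proofs of Theorems 2 and 1.

## 4. Supplement: dependence on the base domain

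Remarks 1.1 and 2.1 of [1] add that the constant in (3) depends only on five scale-invariant constants $\rho^*,\kappa^*,\delta^*,\tau^*,w^*$ of the base domain. We recover this by bounding $K$ in terms of them. The curvature constant $\kappa^*$ is not needed.

Both (2) and (3) are scale invariant, so we normalize the total length $L^*$ of [1, §2.1] to be $1$. Write $\rho,\delta,\tau,\omega$ for $\rho^*,\delta^*,\tau^*,w^*$. We may assume $\delta,\tau,\omega\le1$. These constants give the following control.

1. The rooms have total area at least $1/\rho$ and total perimeter at most $1$. Each $L_i$ is at most $1$.
2. There are at most $1/\delta$ necks. For each vertex $p$ of a room $P$, in suitable orthonormal coordinates,
$$P\cap B(p,\delta)=\{y>\psi(x)\}\cap B(p,\delta),$$
where $\psi$ is $(1/\delta)$-Lipschitz.
3. If $\eta\le\delta$ and $q\in\partial P$ is at distance at least $\eta$ from the vertices of $P$, then $P$ contains the open disc of radius $\tau\eta$ tangent to $\partial P$ at $q$ from inside.
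4. Each $G=G_i$ satisfies
$$\omega\le|\partial_sG|\le1/\omega,\qquad\min|\partial_tG|\ge\omega\max|\partial_tG|,\qquad|\det DG|\ge\omega\,|\partial_sG|\,|\partial_tG|.$$

In two places I state the conditions as they are used in the proofs of [1], which is stronger than the wording of its §2.1. In condition 2, the disc about a vertex meets $\partial P$ only in the two arcs through that vertex, as in the proof of [1, Lemma 5.1]. In condition 4, the minimum and maximum are taken over the whole neck, as in [1, Remark 3.1]. Neither point affects Theorem 1.

**Proposition 5.** *Under conditions 1–4, every $\Omega(\mathbf w)$ is a $K$-patchwork with $K=K(\delta,\tau,\omega)$. Hence the constant in Theorem 1 depends only on $\rho,\delta,\tau,\omega$.*

*Proof.* **Necks.** Let $b=\max|\partial_tG|$. The end $G(\{0\}\times[-1,1])$ is an arc of the boundary of a room, and has length at least $2\omega b$. So $2b\le1/\omega$. Use the map $\Phi(s,t)=G(s,t/b)$ on $(0,L_i)\times bI_i$. It satisfies $\|D\Phi\|\le2/\omega$ and $|\det D\Phi|\ge\omega^3$. Thus each of the at most $1/\delta$ open necks is a $2\omega^{-4}$-patch.

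**Rooms.** We use the classical decomposition of a domain with the cone property into star-shaped sets (see [9, §1.1]), and give the details.

We first claim that, for some $r=r(\delta,\tau)>0$, every point $x$ of a room $P$ lies in an open convex subset of $P$ that contains a disc of radius $2r$. Put $\eta=\delta/4$, and let $q\in\partial P$ be nearest to $x$.

* If $|x-q|\ge\tau\eta$, use $B(x,\tau\eta)$.
* If $|x-q|<\tau\eta$ and $q$ is at distance at least $\eta$ from the vertices, use the disc in condition 3. It contains $x$, because $x$ lies on the inward normal at $q$.
* Otherwise $x\in B(p,\delta/2)$ for a vertex $p$. In the coordinates of condition 2, choose $x'\in P\cap B(p,\delta/2)$ slightly below $x$. Use the sector $x'+\{v:v_2>|v_1|/\delta,\ |v|<\delta/2\}$.

This proves the claim.

For each $z\in r\mathbb Z^2$ such that $B(z,r)$ lies in a room, let $U_z$ be the union of all open convex subsets of that room that contain $B(z,r)$. Every disc of radius $2r$ contains a disc $B(z,r)$ with $z\in r\mathbb Z^2$, so the sets $U_z$ cover the rooms. There are at most $r^{-2}$ of them, because the rooms have total area at most $1$.

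It remains to show that $U=U_z$ is a patch with constant depending only on $r$. Translate $z$ to $0$. Then $B(0,r)\subset U\subset B(0,1)$, and by construction
$$
\alpha U+\beta B(0,r)\subset(\alpha+\beta)U\qquad\text{for all }\alpha,\beta>0.
$$
So the positively homogeneous function $g(x)=\inf\{\alpha>0:x\in\alpha U\}$ satisfies
$$
U=\{g<1\},\qquad|x|\le g(x)\le|x|/r,\qquad g(x+y)\le g(x)+|y|/r.
$$
In particular, $g$ is $(1/r)$-Lipschitz. The maps
$$
\Phi(x)=\frac{|x|_\infty}{g(x)}\,x,\qquad\Phi^{-1}(x)=\frac{g(x)}{|x|_\infty}\,x,\qquad\Phi(0)=0,
$$
are mutually inverse, and $\Phi$ takes $(-1,1)^2$ onto $U$. Each scalar factor is bounded by $C(r)$ and has gradient at most $C(r)/|x|$ almost everywhere. Hence both maps are Lipschitz, with constants depending only on $r$.

This bounds $K$. The last assertion follows from the proof of Theorem 1, since $a\ge1/\rho$. ∎
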